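# An elementary proof of Fowler's rational finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group act on a finite aspherical complex so that every component of the fixed set of every nontrivial subgroup has Euler characteristic zero. Fowler proved, using equivariant algebraic $K$-theory, that the orbifold fundamental group $\Gamma$ is the fundamental group of a finite complex with rationally acyclic universal cover. We give a short proof that uses no finiteness obstruction. We compute the rational $n$th homotopy group of the $n$-skeleton of the Borel construction, for large $n$, and find that it is already a free $\mathbb Q\Gamma$-module. Attaching one cell for each basis element gives the required complex.

## 1. Introduction

Throughout, $G$ is a finite group and $Y$ is a finite connected $G$-CW complex. Thus $G$ permutes the open cells of $Y$, and an element that preserves a cell fixes it pointwise. This is the setting of Fowler's proof, and any simplicial action has this form after one barycentric subdivision. The action need not be effective.

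**Theorem 1** (Fowler [F, Main Theorem]). *Suppose that $Y$ is aspherical, and let $\Gamma=\pi_1\big((Y\times EG)/G\big)$. Suppose that, for every nontrivial subgroup $H\le G$, every component of $Y^H$ has Euler characteristic zero. Then $\Gamma$ is of type $\mathrm{FH}(\mathbb Q)$: there is a finite CW complex $X$ with $\pi_1X=\Gamma$ whose universal cover is $\mathbb Q$-acyclic.*

### Previous work

The only proof of Theorem 1 that I know of in the literature is Fowler's. It uses:

- spaces and modules over a category, and their $K$-theory [DL, Lü];
- Ranicki's instant finiteness obstruction [R];
- a product formula for the obstruction of a balanced product over the orbit category;
- Leary's theorem that a group of finite type is $\mathrm{FL}(\mathbb Q)$ if and only if it is $\mathrm{FH}(\mathbb Q)$ [L1, Theorem 9.4].

For the special case $\Gamma=\mathbb Z\times G$, Leary has a more direct construction of rationally acyclic $\Gamma$-complexes [L2, Lemma 12 and the theorem following it]. It follows Wall's method [W]. He computes the obstruction in $K_0(\mathbb Q\Gamma)$ from a projective resolution, and uses its independence of the resolution to show that a homology module is stably free. He then adds spheres to make this module free, and attaches cells to kill it.

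### What is new

We replace the obstruction theory by an explicit formula. Fix any contractible free $G$-CW complex $EG$ with finitely many cells in each dimension, for example the bar construction [H, Example 1B.7]. Give $Y\times EG$ the product cell structure.

**Theorem 2.** *Assume the hypotheses of Theorem 1. Let $n\ge\max(\dim Y,2)$, and let $K$ be the $n$-skeleton of $(Y\times EG)/G$. Then $H_n(\widetilde K;\mathbb Q)$ is a finitely generated free $\mathbb Q\Gamma$-module.*

Theorem 1 follows at once by attaching cells to $K$ along a basis.

Besides covering spaces and cellular homology, the proof uses only the theorems of Maschke and Hurewicz. It uses none of the four ingredients listed above. It also needs no $K_0$, no comparison of resolutions such as Schanuel's lemma, and no stabilization. Vanishing of the finiteness obstruction would show only that the module in Theorem 2 is stably free.

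Two parts of the argument are classical. The count in Step 1 is Burnside's argument with marks, as used for equivariant Euler characteristics in [Lü]. The final cell attachment is the usual one, as in [W, L2]. The new part is the direct computation in Steps 2 and 3. A precursor is Fowler's treatment of the example $\mathbb Z\times\mathbb Z/m$ by tensoring two resolutions [F, §5.1].

Section 2 contains the whole proof. Section 3 records two refinements that the proof gives with little extra work.

## 2. The proof

Let $d=\dim Y$, and let $p\colon E\to Y$ be the universal cover, with deck group $\pi$. Consider the group of pairs $(g,\tilde g)$, where $g\in G$ and $\tilde g\colon E\to E$ is a lift of $g$. It acts on $E$, and it acts on $EG$ through $G$. Its diagonal action on the contractible complex
$$W=E\times EG$$
permutes the cells freely and has quotient $(Y\times EG)/G$. So this group is $\Gamma$, and there is an exact sequence $1\to\pi\to\Gamma\to G\to1$. Since $n\ge2$, the finite complex $K$ has fundamental group $\Gamma$, and $\widetilde K$ is the $n$-skeleton of $W$.

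The group $\Gamma$ has finitely many orbits of cells in $E$. The stabilizer of a cell of $E$ fixes that cell pointwise. It meets $\pi$ trivially, so it embeds in $G$.

### Step 1. Pairing the cells

*For each nontrivial cell stabilizer $F\le\Gamma$, the complex $E$ has equally many even-dimensional and odd-dimensional orbits of cells isomorphic to $\Gamma/F$.*

Let $H\ne1$ be the image of $F$ in $G$. Then $p(E^F)\subseteq Y^H$. If a path in $Y^H$ is lifted starting at a point of $E^F$, then $F$ fixes the whole lift, by uniqueness of path lifting. Hence $p(E^F)$ is a union of components of $Y^H$, and so $\chi(p(E^F))=0$.

The stabilizers of the lifts of a cell of $Y$ form one $\pi$-conjugacy class of subgroups of $\Gamma$, which we call the *type* of the cell. Write $[F]$ for the $\pi$-conjugacy class of $F$. Let $a[F]$ be the sum of $(-1)^{\dim\sigma}$ over the cells $\sigma$ of $Y$ of type $[F]$. A cell lies in $p(E^F)$ exactly when some member of its type contains $F$. Therefore
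$$0=\chi\big(p(E^F)\big)=a[F]+\sum a[F'],$$
where the sum is over the types having a member $F'\supsetneq F$. Downward induction on $|F|\le |G|$ gives $a[F]=0$ for every nontrivial cell stabilizer $F$.

Now add these equalities over the types contained in the $\Gamma$-conjugacy class of $F$. This shows that the cells of $Y$ lying under orbits isomorphic to $\Gamma/F$ have signed count zero. Each such orbit accounts for the same number of cells of $Y$, namely $|\pi\backslash\Gamma/F|=|G|/|F|$. The claim follows.

### Step 2. A formula for the homology

Let $C_*=C_*(E;\mathbb Q)$ and $D_*=C_*(EG;\mathbb Q)$ be the cellular chain complexes. Then $C_*(W;\mathbb Q)=C_*\otimes_{\mathbb Q}D_*$, with the diagonal action of $\Gamma$.

By Maschke's theorem we can choose $\mathbb QG$-submodules $Q_j$ with
$$D_j=Q_j\oplus\partial D_{j+1}\qquad(j\ge0).$$
Since $EG$ is contractible, $\partial$ maps $Q_{j+1}$ isomorphically onto $\partial D_{j+1}$. Thus
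$$Q_j\oplus Q_{j+1}\cong D_j\quad\text{is a finitely generated free }\mathbb QG\text{-module.}\tag{1}$$

*The boundary map of $W$ restricts to an isomorphism of $\mathbb Q\Gamma$-modules*
$$P:=\bigoplus_{i=0}^d C_i\otimes Q_{n+1-i}\ \xrightarrow{\ \cong\ }\ H_n(\widetilde K;\mathbb Q).\tag{2}$$

The target is the module of $n$-cycles of $W$. It equals $\partial C_{n+1}(W;\mathbb Q)$, because $W$ is contractible.

*Injectivity.* Let $x=\sum x_i$ be a nonzero element of $P$, and take the largest $i$ with $x_i\neq0$. The component of $\partial x$ in $C_i\otimes D_{n-i}$ is $\pm(1\otimes\partial)x_i$. This is nonzero, because $n+1-i\ge1$ and so $\partial$ is injective on $Q_{n+1-i}$.

*Surjectivity.* We show by induction on $i$ that $\partial(C_i\otimes D_{n+1-i})\subseteq\partial P$. The space $C_i\otimes D_{n+1-i}$ is spanned by elements of $P$ and elements $c\otimes\partial b$ with $c\in C_i$ and $b\in D_{n+2-i}$. For the latter,
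$$\partial(c\otimes\partial b)=\partial c\otimes\partial b=\pm\,\partial(\partial c\otimes b).$$
This is zero if $i=0$. If $i>0$, it lies in $\partial P$ by induction, since $\partial c\otimes b\in C_{i-1}\otimes D_{n+2-i}$.

### Step 3. The module $P$ is free

Suppose that $j<k$ have opposite parity. Grouping consecutive terms in pairs and using (1), we see that both $Q_j\oplus\dots\oplus Q_k$ and $Q_{j+1}\oplus\dots\oplus Q_{k-1}$ are free. So, for some $s$ and $t$,
$$Q_j\oplus Q_k\oplus(\mathbb QG)^s\cong(\mathbb QG)^t.\tag{3}$$
Comparing multiplicities of simple $\mathbb QG$-modules gives $Q_j\oplus Q_k\cong(\mathbb QG)^{t-s}$.

Since stabilizers fix cells pointwise, $C_i$ is the permutation module on the $i$-cells of $E$. Hence $P$ is a finite direct sum, with one summand $\mathbb Q[\Gamma/F]\otimes Q_{n+1-i}$ for each orbit $\Gamma/F$ of $i$-cells.

If $F=1$, the summand is free on the elements $1\otimes v$, where $v$ runs through a $\mathbb Q$-basis of $Q_{n+1-i}$.

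By Step 1, the remaining summands can be grouped in pairs of the form
$$\mathbb Q[\Gamma/F]\otimes(Q_j\oplus Q_k)\ \cong\ \mathbb Q\big[(\Gamma/F)\times G\big]^{\,t-s},$$
with $j$ and $k$ of opposite parity. The diagonal action of $\Gamma$ on the set $(\Gamma/F)\times G$ has finitely many orbits, and it is free because $F$ embeds in $G$. So each pair is a finitely generated free $\mathbb Q\Gamma$-module. Together with (2), this proves Theorem 2. ∎

### Proof of Theorem 1

The complex $\widetilde K$ is $(n-1)$-connected, being the $n$-skeleton of a contractible complex. Choose a $\mathbb Q\Gamma$-basis $z_1,\dots,z_r$ of $H_n(\widetilde K;\mathbb Q)$, and rescale it to consist of integral classes. By the Hurewicz theorem [H, Theorem 4.32], each $z_\ell$ is represented by a map $S^n\to\widetilde K$. Attach $(n+1)$-cells to $K$ along the projections of these $r$ maps.

The result is a finite complex $X$, and $\pi_1X=\Gamma$ because $n\ge2$. The boundary map
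$$C_{n+1}(\widetilde X;\mathbb Q)=(\mathbb Q\Gamma)^r\longrightarrow H_n(\widetilde K;\mathbb Q)$$
takes a basis to a basis, so it is an isomorphism. Hence $\widetilde X$ has no rational homology in degrees $n$ and $n+1$. In lower degrees its reduced homology is that of $\widetilde K$, which is zero. So $\widetilde X$ is $\mathbb Q$-acyclic. ∎

## 3. Refinements and an example

Nothing in this section is needed for Theorem 1.

**Proposition 3.** *In Theorem 1, one can choose $X$ so that $\dim X\le\max(d,3)$ and $\widetilde X$ is acyclic over $R=\mathbb Z[1/|G|]$.*

*Proof.* We first check that Section 2 also works for $n=d-1$, provided $n\ge2$. Only the injectivity in Step 2 needs a further argument, and only for the component $x_d\in C_d\otimes Q_0$. If $x\in P$ is a cycle, then it is a boundary in $W$. Since $C_{d+1}=0$, this forces $x_d\in C_d\otimes\partial D_1$, so $x_d=0$. The earlier argument then shows that $x=0$. We may therefore take $n+1=\max(d,3)$.

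Now use coefficients in $R$. The quotient $D_j/\partial D_{j+1}$ is $R$ if $j=0$, and it embeds in $D_{j-1}$ otherwise. It is therefore free over the principal ideal domain $R$. Averaging an $R$-linear splitting over $G$ gives $G$-invariant complements $Q_j$, which are free over $R$. Step 2 is then unchanged.

In Step 3 we still have (3) over $RG$, although we may no longer cancel. Tensoring (3) with $R[\Gamma/F]$ for each pair of orbits shows that $P\oplus(R\Gamma)^u$ is finitely generated and free for some $u$. This module is the $n$th homology of the universal cover of $K\vee\bigvee^u S^n$. Attach cells to this wedge as in the proof of Theorem 1, rescaling the basis by a power of $|G|$. ∎

The dimension bound is sharp for every $d\ge1$, even over $\mathbb Q$. Let $G\ne1$ act trivially on the $d$-torus, so that $\Gamma=\mathbb Z^d\times G$, and let $X$ be any complex as in Theorem 1. The rational chains of $\widetilde X$ form a free resolution of $\mathbb Q$ over $\mathbb Q[\mathbb Z^d]$, so $\dim X\ge d$. If $\dim X\le2$, then $H_2(\widetilde X;\mathbb Z)$ is torsion-free and hence zero, so $\widetilde X$ is contractible. This is impossible because $\Gamma$ has torsion.

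**Example.** Let $G=\mathbb Z/m$ act trivially on the circle with one vertex and one edge. Take the standard $EG$ with one orbit of cells in each dimension, and let $n=2$. Then $K$ is the presentation complex of
$$\Gamma=\langle x,y\mid y^m,\ [x,y]\rangle=\mathbb Z\times\mathbb Z/m.$$
Formulas (1) and (2) give
$$H_2(\widetilde K;\mathbb Q)\cong\mathbb Q[\Gamma/G]\otimes(Q_2\oplus Q_3)\cong\mathbb Q[\Gamma/G]\otimes\mathbb QG\cong\mathbb Q\Gamma .$$
So attaching a single $3$-cell to $K$ makes its universal cover rationally acyclic.
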